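\documentclass[10pt]{amsart}

\usepackage{enumerate,amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}{\underline{r}_C}

\begin{document}
\title{Invariant nests and the continuity of the cone spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous compact order-preserving homogeneous self-map of a closed cone $C$ in a Banach space. Lemmens and Nussbaum proved that the cone spectral radius $r_C$ is continuous at $f$ if $r_C(f)$ can be approached from below by numbers outside the cone spectrum of $f$. We replace this hypothesis by a weaker one, which is also necessary when $C$ is the positive cone of a Banach lattice. Using chains of invariant convex sets we define a number $\nu_C(f)$ and prove that $\liminf_{g\to f}r_C(g)\geq\nu_C(f)$ on every closed cone. On every Banach lattice equality holds, and we give a second, dual formula for this number. An example shows that equality can fail on other cones. As applications, we obtain continuity at every map with relatively compact difference quotients on an arbitrary cone, and at every subadditive map on a Banach lattice.
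\end{abstract}

\maketitle

\section{Introduction}
Since the work of Krein and Rutman \cite{KR}, a large part of the spectral theory of positive compact operators has been carried over to nonlinear maps on cones. Let $C$ be a closed cone in a real Banach space $X$, and let $\KK(C)$ be the set of maps $f\colon C\to C$ that are continuous, compact, order-preserving and homogeneous of degree one. Put $\|f\|_C=\sup\{\|f(x)\|\colon x\in C,\ \|x\|\leq 1\}$. The {\em cone spectral radius} of $f\in\KK(C)$ is
\[
r_C(f)=\lim_{k\to\infty}\|f^k\|_C^{1/k}.
\]
This definition goes back to Bonsall \cite{Bon}. For compact maps it agrees with the definition by growth rates of orbits, see \cite{MN}. By a theorem of Nussbaum \cite{Nu}, if $r_C(f)$ is positive, it belongs to the {\em cone spectrum}
\[
\sigma_C(f)=\{\rho\geq 0\colon f(x)=\rho x\mbox{ for some }x\in C\setminus\{0\}\}.
\]

We are interested in how far $r_C(f)$ can drop under small perturbations, that is, in the number
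\[
\lr(f)=\lim_{\epsilon\to 0^+}\inf\{r_C(g)\colon g\in\KK(C)\mbox{ and }\|f-g\|_C\leq\epsilon\}.
\]
Lemmens and Nussbaum \cite{LN} showed that $r_C$ is upper semicontinuous on $\KK(C)$. So $r_C$ is continuous at $f$ precisely when $\lr(f)=r_C(f)$, and in that case $f$ is said to have a {\em continuous cone spectral radius}. Their main result \cite[Theorems 2.4 and 2.5]{LN} is that
\begin{equation}\label{eq:LN}
\lr(f)\geq\lambda\mbox{\quad whenever }0<\lambda<r_C(f)\mbox{ and }\lambda\notin\sigma_C(f),
\end{equation}
which gives continuity if such numbers $\lambda$ accumulate at $r_C(f)$. They also proved continuity when the cone satisfies condition $\mathsf{G}$ at an eigenvector for $r_C(f)$, and they found a map with $\lr(f)<r_C(f)$. Further semicontinuity results and applications to population models can be found in Thieme's book \cite{Th}.

Recently Lu and Zhang \cite{LZ} proved that continuity always holds in finite dimensions. They also gave a counterexample on $\ell^1_+$, and sufficient conditions on Banach lattices. These conditions involve quasi-interior eigenvectors and force $\sigma_C(f)$ to be finite, so that (\ref{eq:LN}) applies. In infinite dimensions none of these conditions is necessary. Indeed, the cone spectrum does not determine whether continuity holds, see Example \ref{ex:1}.

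In this paper we work with chains of invariant convex sets, which we call {\em nests}, instead of the cone spectrum. They give rise to a number $\nu_C(f)$ of Collatz--Wielandt type, defined in terms of $f$ alone. We prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:ineq}
\lr(f)\geq\nu_C(f)
\end{equation}
on every closed cone. This inequality contains (\ref{eq:LN}), the result on condition $\mathsf{G}$, and the finite dimensional theorem of Lu and Zhang. It also yields continuity for several classes of maps without any assumption on their eigenvalues or eigenvectors (Theorem \ref{thm:classes}).

Our principal result, Theorem \ref{thm:lattice}, says that (\ref{eq:ineq}) is an equality for every $f\in\KK(C)$ if $C$ is the positive cone of a Banach lattice. In that case $\lr(f)$ is also the supremum of those $\lambda$ for which there is a vector $w\in C\setminus\{0\}$ such that, for all $v\in C$ near $w$, the iteration
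\[
v_0=v,\qquad v_{n+1}=v\vee\lambda^{-1}f(v_n)
\]
satisfies $\|(w-v_n)^+\|\to 0$. This characterizes the maps with a continuous cone spectral radius on all Banach lattices, including the $L^p$ spaces and the spaces of continuous functions on compact sets. It is natural to ask whether (\ref{eq:ineq}) is an equality on every closed cone. Example \ref{ex:2} shows that it is not. Thus on general cones our condition is sufficient but not necessary.

\section{A condition on invariant convex sets}
In what follows $C\neq\{0\}$ is a closed cone in a real Banach space $X$. Cones are convex and satisfy $C\cap(-C)=\{0\}$, but they need not be normal or have interior points. We write $x\leq y$ if $y-x\in C$, and $[0,y]=\{x\in C\colon x\leq y\}$. A set $D\subseteq C$ is {\em hereditary} if $[0,y]\subseteq D$ for all $y\in D$. We say that $y$ {\em dominates} $x$ if $x\leq\beta y$ for some $\beta>0$. Eigenvectors are always taken in $C\setminus\{0\}$, and $d(x,S)$ is the distance from $x$ to a set $S$.

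We begin by collecting the known facts that we need. The first is from \cite[Theorem 2.1]{Nu}, see also \cite[Section 1]{LN}. The others are Lemmas 2.2, 4.3 and 2.3 of \cite{LN}.
\begin{lemma}\label{lem:known}
Let $f\in\KK(C)$, $x,y\in C\setminus\{0\}$ and $\lambda,\mu\geq 0$.
\begin{enumerate}[(i)]
\item If $r_C(f)>0$, then $r_C(f)\in\sigma_C(f)$.
\item If $\lambda x\leq f(x)$, then $\lambda\leq r_C(f)$.
\item If $\lambda x\leq f(x)$, $f(y)\leq\mu y$ and $y$ dominates $x$, then $\lambda\leq\mu$.
\item If $f_k\in\KK(C)$ and $\|f-f_k\|_C\to 0$, then $\limsup_k r_C(f_k)\leq r_C(f)$.
\end{enumerate}
\end{lemma}

We also use the Leray--Schauder alternative in the following form, see \cite{GD}. Let $D\subseteq X$ be closed and convex with $0\in D$, and let $F\colon D\to D$ be a continuous map taking bounded sets to relatively compact sets. If the set of $y\in D$ with $y=\theta F(y)$ for some $0<\theta<1$ is bounded, then $F$ has a fixed point.

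\begin{lemma}\label{lem:solve}
Let $f\in\KK(C)$ and $0<\lambda<\mu$. Suppose that $D\subseteq C$ is closed and convex, $0\in D$, $f(D)\subseteq\lambda D$, and $D$ contains no eigenvector of norm one with eigenvalue at least $\mu$. Then there exists $\mu_0\in(\lambda,\mu)$ such that for all $\kappa\geq\mu_0$ and $v\in D$ the equation
\[
f(y)+v=\kappa y
\]
has a solution $y\in C$.
\end{lemma}
\begin{proof}
As $f$ is compact, a sequence of unit eigenvectors in $D$ with eigenvalues tending to $\mu$ would have a subsequence converging to a unit eigenvector in $D$ with eigenvalue $\mu$. Hence there is $\mu_0\in(\lambda,\mu)$ such that $D$ contains no unit eigenvector with eigenvalue at least $\mu_0$.

Let $\kappa\geq\mu_0$, $v\in D$ and $c=1/(\kappa-\lambda)$. Since $D$ is convex and $c\lambda+1=c\kappa$, the map $F(y)=(f(y)+v)/\kappa$ sends $cD$ into itself. Suppose that $y_n=\theta_nF(y_n)$, where $y_n\in cD$, $0<\theta_n<1$ and $\|y_n\|\to\infty$. Then $x_n=y_n/\|y_n\|$ lies in $D$ for large $n$, and $\kappa x_n-\theta_nf(x_n)\to 0$. By compactness we may assume that $\theta_n\to\theta$ and $x_n\to x\in D$. Now $\|x\|=1$ and $\kappa x=\theta f(x)$, so $\theta>0$ and $x$ has eigenvalue $\kappa/\theta\geq\mu_0$. This is impossible, and hence $F$ has a fixed point.
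\end{proof}

For $x,y\in C$ write $x\preceq y$ if for each $\epsilon>0$ we have $d(x,[0,y'])<\epsilon$ for all $y'$ in some neighborhood of $y$ in $C$. Clearly $0\preceq y$, and $x\preceq y$ implies $x\leq y$. In a Banach lattice the two relations coincide on $C$, because $x\leq y$ and $y'\to y$ imply that $x\wedge y'\to x$.

\begin{definition}\label{def:nest}
Let $f\in\KK(C)$ and $\lambda>0$. A {\em $\lambda$-nest} for $f$ is a family $\NN$ of non-empty closed convex subsets of $C$, totally ordered by inclusion, with the following properties.
\begin{enumerate}[(N1)]
\item If $D\in\NN$, $y\in D$ and $x\preceq y$, then $x\in D$.
\item For each $x\in C\setminus\{0\}$ and $\epsilon>0$ there exists $D\in\NN$ with $x\notin D$ and $d(f(x),\lambda D)<\epsilon$.
\end{enumerate}
We define $\nu_C(f)=\inf\{\lambda>0\colon f\mbox{ has a $\lambda$-nest}\}$.
\end{definition}

Every member $D$ of a $\lambda$-nest contains $0$ and satisfies
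\begin{equation}\label{eq:inv}
f(D)\subseteq\lambda D.
\end{equation}
Indeed, if $x\in D\setminus\{0\}$, then each member of the nest that misses $x$ is contained in $D$, so (N2) gives $d(f(x),\lambda D)=0$.

The simplest nests consist of the intervals $[0,ty]$, $t>0$, where $y$ is an interior point of $C$ with $f(y)\leq\lambda y$. If only these were allowed, $\nu_C(f)$ would be the Collatz--Wielandt number studied in \cite{AGN}. The use of general chains is inspired by Ringrose's theorem \cite{Ri}, which locates the nonzero eigenvalues of a compact linear operator at the jumps of a maximal chain of invariant subspaces.

\begin{theorem}\label{thm:main}
If $C$ is a closed cone in $X$ and $f\in\KK(C)$, then $f$ has a $\lambda$-nest for each $\lambda>\lr(f)$. Consequently
\[
\nu_C(f)\leq\lr(f)\leq r_C(f),
\]
and $f$ has a continuous cone spectral radius whenever $\nu_C(f)=r_C(f)$.
\end{theorem}
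\begin{proof}
Choose $g_k\in\KK(C)$ with $\|f-g_k\|_C\to 0$ and $r_C(g_k)<\lambda$. The set $I=\mathbb{N}\times C$ is directed by the product ordering. Fix an ultrafilter $\UU$ on $I$ that contains all the sets $\{i\in I\colon i\geq i_0\}$. For $i=(k,v)$ write $g_i=g_k$. By Lemma \ref{lem:known}(ii) all eigenvalues of $g_i$ are less than $\lambda$. So Lemma \ref{lem:solve}, applied to $g_i$ and $D=C$, gives $y_i\in C$ with $g_i(y_i)+\lambda v=\lambda y_i$. In particular,
\[
v\leq y_i\mbox{\quad and\quad}g_i(y_i)\leq\lambda y_i.
\]
For each family $t=(t_i)_{i\in I}$ of positive numbers define
\[
D_t=\{x\in C\colon \lim_\UU d(x,[0,t_iy_i])=0\}.
\]
We show that these sets form a $\lambda$-nest.

The limit in the definition is a nonnegative convex $1$-Lipschitz function of $x$ that vanishes at $0$. Thus $D_t$ is non-empty, closed and convex. Given two families $s$ and $t$, one of the sets $\{i\colon s_i\leq t_i\}$ and $\{i\colon t_i\leq s_i\}$ belongs to $\UU$, so $D_s\subseteq D_t$ or $D_t\subseteq D_s$. If $y\in D_t$, there are $y_i'\in[0,t_iy_i]$ converging to $y$ along $\UU$. For $x\preceq y$ it follows that $d(x,[0,t_iy_i])\leq d(x,[0,y_i'])\to 0$ along $\UU$. This proves (N1).

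To prove (N2) let $x\in C\setminus\{0\}$ and $\epsilon>0$. As $-x\notin C$, there is $\phi\in X^*$ of norm one which is nonnegative on $C$ and satisfies $\phi(x)>0$. Choose $0<\delta<\phi(x)$ such that $\|f(x')-f(x)\|\leq\epsilon/2$ for all $x'\in C$ with $\|x'-x\|\leq 2\delta$. The set $I_x=\{i\colon x\leq y_i\}$ belongs to $\UU$. For $i\in I_x$ the function $s\mapsto d(x,s[0,y_i])$ is convex, and hence continuous, on $(0,\infty)$. It vanishes at $s=1$, and it is bounded below by $\phi(x)-s\phi(y_i)$, which exceeds $\delta$ for small $s$. So we can select $t_i>0$ and $x_i\in[0,t_iy_i]$ with
\[
d(x,[0,t_iy_i])=\delta\mbox{\quad and\quad}\|x_i-x\|\leq 2\delta.
\]
For $i\notin I_x$ put $t_i=1$ and $x_i=0$. Then $x\notin D_t$.

As $f$ is compact, $f(x_i)$ converges along $\UU$ to some $z\in C$, and $\|z-f(x)\|\leq\epsilon/2$. The $x_i$ are bounded, so $g_i(x_i)$ also converges to $z$ along $\UU$. Since $g_i(x_i)\leq t_ig_i(y_i)\leq\lambda t_iy_i$, we find that $z\in\lambda D_t$. Hence $d(f(x),\lambda D_t)<\epsilon$.
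\end{proof}

\section{Consequences for general cones}
To apply Theorem \ref{thm:main} we need to know what happens if $\nu_C(f)<r_C(f)$.

\begin{lemma}\label{lem:structure}
If $f\in\KK(C)$ and $\nu_C(f)<\mu\leq r_C(f)$, then $\mu\in\sigma_C(f)$. Moreover, there is a hereditary cone $W\subseteq C$ with $f(W)\subseteq W$ such that
\begin{enumerate}[(i)]
\item $\cl(W)$ contains an eigenvector $u$ with eigenvalue at least $\mu$, and
\item for each $v\in W$ there exist $y\in C$ and $0<\kappa<\mu$ with $v\leq y$ and $f(y)\leq\kappa y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\NN$ be a $\lambda$-nest with $\lambda<\mu$. The set $S$ of unit eigenvectors with eigenvalue at least $\mu$ is compact, and it is non-empty by Lemma \ref{lem:known}(i). As $\NN$ is a chain of closed sets, there exists $u\in S$ that lies in every $D\in\NN$ which meets $S$. Write $f(u)=\rho u$. Each $D\in\NN$ with $u\notin D$ is disjoint from $S$, so Lemma \ref{lem:solve} applies to it by (\ref{eq:inv}).

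Let $V$ be the union of these sets $D$. By (N2) there are $v_n\in V$ with $v_n\to\rho u/\lambda$. The set $V$ is convex and $f(V)\subseteq\lambda V$. Thus the points of $C$ that are dominated by a point of $V$ form a hereditary cone $W$ with $f(W)\subseteq W$, and (i) holds. If $v\in V$, then $f(y)+v=\kappa y$ for some $y\in C$ and $0<\kappa<\mu$. Here $y$ dominates $v$ and $f(y)\leq\kappa y$, so (ii) follows by scaling $y$.

It remains to show that $\mu\in\sigma_C(f)$, and for this we may assume that $\rho>\mu$. By Lemma \ref{lem:solve} there are $y_n\in C$ with $f(y_n)+v_n=\mu y_n$. If $(y_n)_n$ had a bounded subsequence, compactness would give $y\in C$ with $f(y)+\rho u/\lambda=\mu y$. Then $y$ dominates $u$ and $f(y)\leq\mu y$, contrary to Lemma \ref{lem:known}(iii). So $\|y_n\|\to\infty$, and a subsequence of $y_n/\|y_n\|$ converges to an eigenvector with eigenvalue $\mu$.
\end{proof}

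The first assertion of the lemma shows that $\nu_C(f)\geq\lambda$ for every $\lambda$ as in (\ref{eq:LN}). Thus Theorem \ref{thm:main} implies the main result of \cite{LN}. The next proposition shows that it also contains \cite[Theorem 4.1]{LN} and \cite[Theorem A]{LZ}. Recall that $C$ satisfies {\em condition $\mathsf{G}$} at $u$ if for each $0<\theta<1$ the set $\{z\in C\colon\theta u\leq z\}$ is a neighborhood of $u$ in $C$.

\begin{proposition}\label{prop:old}
Let $f\in\KK(C)$. If condition $\mathsf{G}$ holds at an eigenvector with eigenvalue $r_C(f)$, or if $X$ is finite dimensional, then $\nu_C(f)=r_C(f)$.
\end{proposition}
\begin{proof}
Write $r=r_C(f)$ and suppose that $f$ has a $\lambda$-nest with $\lambda<r$. If $f(u)=ru$ and condition $\mathsf{G}$ holds at $u$, then $ru/\lambda$ has a relatively open neighborhood $U$ in $C$ with $u\leq z$ for all $z\in U$. It follows that $u\preceq z$ for all $z\in U$. By (N2) some member of the nest meets $U$ and misses $u$, which contradicts (N1).

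If $X$ is finite dimensional, apply Lemma \ref{lem:structure} with $\mu=r$. The subspace $W-W$ is closed, so it contains $u$. Hence $u\leq v$ for some $v\in W$, and property (ii) of $W$ contradicts Lemma \ref{lem:known}(iii).
\end{proof}

We now come to conditions that do not refer to eigenvectors or to the dimension. The iteration in the proof is related to the one in \cite[Lemma 5.2]{LZ}.

\begin{theorem}\label{thm:classes}
A map $f\in\KK(C)$ has a continuous cone spectral radius in each of the following cases.
\begin{enumerate}[(a)]
\item $C$ is any closed cone, and the set of difference quotients
\[
\Big\{\frac{f(x)-f(v)}{\|x-v\|}\colon x,v\in C\mbox{ and }x\neq v\Big\}
\]
is relatively compact.
\item $C$ is the positive cone of a Banach lattice, and $f(x+y)\leq f(x)+f(y)$ for all $x,y\in C$.
\item $C$ is the positive cone of a Banach lattice with order continuous norm, and there is a continuous compact homogeneous map $H\colon C\to C$ such that $f(x+y)\leq f(x)+H(y)$ for all $x,y\in C$.
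\end{enumerate}
\end{theorem}
\begin{proof}
Write $r=r_C(f)$. By Theorem \ref{thm:main} it suffices to rule out $\nu_C(f)<r$. Assume that this inequality holds, and let $W$ and $u$ be given by Lemma \ref{lem:structure} with $\mu=r$, so that $f(u)=ru$. Put $J=\cl(W)$ and note that $f(J)\subseteq J$. We claim that there is a non-empty compact set $L\subseteq\cl(W-W)$ such that
\begin{equation}\label{eq:L}
f(x)-f(v)\in\|x-v\|L-J\mbox{\quad for all }x,v\in J.
\end{equation}

In case (a) let $L$ be the closure of the set of difference quotients with $x,v\in J$. In cases (b) and (c), $J$ is the positive cone of the closed ideal $\cl(W-W)$. In case (b) put $H_0=f$. In case (c) put $H_0=PH$, where $P$ is the band projection onto this ideal. It exists because closed ideals are projection bands when the norm is order continuous \cite[Section 2.4]{Me}. In both cases $H_0(J)\subseteq J$, and $x\leq v+|x-v|$ gives
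\[
f(x)-f(v)\leq H_0(|x-v|)\mbox{\quad for }x,v\in J.
\]
Both sides lie in the ideal, so (\ref{eq:L}) holds with $L=\cl\{H_0(x)\colon x\in J,\ \|x\|\leq 1\}$.

As $L$ is compact, there are $a_1,b_1,\ldots,a_m,b_m\in W$ such that each $z\in L$ satisfies $\|z-(a_j-b_j)\|\leq r/2$ for some $j$. Choose $y\in C$ and $0<\kappa<r$ with $a_1+\cdots+a_m\leq y$ and $f(y)\leq\kappa y$.

We define $x_n,v_n\in J$ recursively, starting from $x_0=u$ and $v_0=0$. Let $\delta_n=\|x_n-v_n\|$. By (\ref{eq:L}) there is $z\in L$ with $f(v_n)+\delta_nz\in f(x_n)+J$. Select $j$ for this $z$ as above, and set
\[
x_{n+1}=\frac{f(v_n)+\delta_n(z+b_j)}{r}\mbox{\quad and\quad}v_{n+1}=\frac{f(v_n)+\delta_na_j}{r}.
\]
Both points lie in $J$, and $\delta_{n+1}\leq\delta_n/2$. Since $rx_{n+1}\geq f(x_n)$, induction gives $x_n\geq u$. Likewise $v_n\leq s_ny$, where $s_0=0$ and $s_{n+1}=(\kappa s_n+\delta_n)/r$. As $\kappa<r$ and $\delta_n\to 0$, we have $s_n\to 0$. Letting $n\to\infty$ in
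\[
u\leq x_n\leq s_ny+(x_n-v_n)
\]
we obtain $-u\in C$, which is absurd.
\end{proof}

Case (a) covers all maps in $\KK(C)$ of Hammerstein type $f=A\circ N$, where $N$ is a Lipschitz map from $C$ to a Banach space $Y$ and $A\colon Y\to X$ is a compact linear operator. Case (b) removes the hypothesis on eigenvectors from \cite[Corollary 5.3]{LZ}. The inequality in (c) is condition $(\mathbf{D}')$ of \cite{LZ}, so for order continuous norms case (c) does the same for \cite[Theorem D]{LZ}. We shall see in Section \ref{sec:ex} that order continuity cannot be omitted.

\section{A necessary and sufficient condition in Banach lattices}
In this section $C$ is the positive cone of a Banach lattice $X$, and $f\in\KK(C)$. Condition (N1) now says that the members of a nest are hereditary.

Fix $\lambda>0$. With each $v\in C$ we associate the increasing sequence
\[
v_0=v,\qquad v_{n+1}=v\vee\lambda^{-1}f(v_n),
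\]
and the set
\[
E(v)=\{x\in C\colon\lim_{n\to\infty}\|(x-v_n)^+\|=0\}=\cl\Big(\bigcup_n[0,v_n]\Big).
\]
The two descriptions agree because $d(x,[0,v_n])=\|x-x\wedge v_n\|=\|(x-v_n)^+\|$.

\begin{definition}
A vector $w\in C\setminus\{0\}$ is {\em $\lambda$-persistent} if there exists $\delta>0$ such that $w\in E(v)$ for all $v\in C$ with $\|v-w\|<\delta$. We let $\pi_C(f)$ be the supremum of those $\lambda>0$ for which a $\lambda$-persistent vector exists, with $\sup\emptyset=0$.
\end{definition}

Decreasing $\lambda$ increases each $v_n$, so a $\lambda$-persistent vector is $\lambda'$-persistent for $0<\lambda'<\lambda$. We record the basic properties of the sets $E(v)$.

\begin{lemma}\label{lem:E}
The set $E(v)$ is closed, hereditary and convex, it contains $v$, and it is closed under $\vee$. Furthermore $f(E(v))\subseteq\lambda E(v)$, $E(tv)=tE(v)$ for $t>0$, and $E(x)\subseteq E(v)$ for all $x\in E(v)$.
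\end{lemma}
\begin{proof}
If $0\leq z\leq x\vee y$, then $(z-v_n)^+\leq(x-v_n)^++(y-v_n)^+$. So $[0,x\vee y]\subseteq E(v)$ for $x,y\in E(v)$, and the first sentence follows. If $x\in E(v)$, then $x\wedge v_n\to x$ and $\lambda^{-1}f(x\wedge v_n)\leq v_{n+1}$, whence $\lambda^{-1}f(x)\in E(v)$. Therefore the whole sequence associated with $x$ stays in $E(v)$, which gives $E(x)\subseteq E(v)$. The scaling property follows from the homogeneity of $f$.
\end{proof}

Persistent vectors are obstructions to nests.

\begin{lemma}\label{lem:obstruction}
If $f$ has a $\lambda$-persistent vector, then it has no $\kappa$-nest with $\kappa<\lambda$.
\end{lemma}
\begin{proof}
Let $w$ be $\lambda$-persistent with constant $\delta<\|w\|$. For $\theta<1$ close to $1$ we have $w\in E(\theta w)$, so that $E(w)\subseteq\theta E(w)$. As $E(w)$ is hereditary, it follows that
\begin{equation}\label{eq:cone}
tE(w)=E(w)\mbox{\quad for all }t>0.
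\end{equation}
Let $v=\eta w$, where $0<\eta\|w\|<\delta/4$. Then $w\in E(w)=E(v)$, so $\|(w-v_{n+1})^+\|<\delta/4$ for some $n$. Put $x=v_n/\lambda\in E(w)$. From $v_{n+1}\leq v+f(x)$ we get $\|(w-f(x))^+\|<\delta/2$. In particular, $x\neq 0$.

Suppose that $\NN$ is a $\kappa$-nest with $\kappa<\lambda$. By (N2) there are $D\in\NN$ and $z\in\kappa D$ with $x\notin D$ and $\|z-f(x)\|<\delta/2$. The vector $v'=z\wedge w$ lies in $\kappa D$ and satisfies $\|w-v'\|=\|(w-z)^+\|<\delta$. Thus $E(w)\subseteq E(v')$.

Let $c=\kappa\lambda/(\lambda-\kappa)$, so that $\kappa+c\kappa/\lambda=c$. Using (\ref{eq:inv}) and $v'_{n+1}\leq v'+\lambda^{-1}f(v'_n)$, we see by induction that $v_n'\in cD$ for all $n$. Hence $E(w)\subseteq E(v')\subseteq cD$, and (\ref{eq:cone}) gives $E(w)\subseteq D$. This contradicts $x\notin D$.
\end{proof}

The main step is to construct perturbations with small cone spectral radius when there is no persistent vector.

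\begin{theorem}\label{thm:construct}
If $f$ has no $\lambda$-persistent vector, then for each $\epsilon>0$ there exists $g\in\KK(C)$ with $g\leq f$, $\|f-g\|_C\leq\epsilon$ and $r_C(g)\leq\lambda$.
\end{theorem}
\begin{proof}
Let $K$ be the compact set $\cl\{f(x)\colon x\in C,\ \|x\|\leq 1\}$. For a continuous map $h\colon C\to C$ write
\[
K_h=\{z\in K\colon\|(z-h(z))^+\|\geq\epsilon\},
\]
which is also compact. Let $\mathcal{J}$ be the family of closed hereditary cones $J\subseteq C$ with $f(J)\subseteq J$. Each of them is closed under $\vee$, as $x\vee y\leq x+y$. Call $J\in\mathcal{J}$ {\em good} if there is a continuous order-preserving homogeneous map $h\colon C\to J$ such that
\begin{enumerate}[(1)]
\item $K_h\cap J=\emptyset$, and
\item if $x\in C\setminus\{0\}$, $\mu>0$ and $\mu x\leq h(f(x))$, then $\mu\leq\lambda$.
\end{enumerate}
Otherwise call $J$ {\em bad}. Taking $h=0$ shows that $\{0\}$ is good.

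It suffices to prove that $C$ is good. Indeed, in that case $g(x)=f(x)\wedge h(f(x))$ defines a map in $\KK(C)$ with $g\leq f$. By (1) we have $\|f-g\|_C\leq\epsilon$, while (2) and Lemma \ref{lem:known}(i) give $r_C(g)\leq\lambda$.

Assume that $C$ is bad. The intersection of a chain $(J_\alpha)_\alpha$ of bad cones belongs to $\mathcal{J}$ and is bad. For if it were good, with map $h$, then the compact set $K_h$ would be disjoint from some $J_\alpha$, and the same map $h$ would make $J_\alpha$ good. By Zorn's lemma there is a minimal bad cone $J$, and $J\neq\{0\}$. We obtain a contradiction by showing that $J$ is good.

Choose $w\in J\setminus\{0\}$ that is an upper bound for a finite $\epsilon/2$-net in $K\cap J$. As $w$ is not $\lambda$-persistent, there is $v\in C$ with $\|v-w\|<\epsilon/2$ and $w\notin E(v)$. Both properties are preserved if $v$ is replaced by $v\wedge w$, so we may assume that $v\in J$. Then $E=E(v)$ is a proper subset of $J$, and
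\begin{equation}\label{eq:v}
\|(z-v)^+\|<\epsilon\mbox{\quad for all }z\in K\cap J.
\end{equation}
Define $q\colon C\to[0,\infty]$ by $q(x)=\inf\{t>0\colon x\in tE\}$. By Lemma \ref{lem:E} the function $q$ is sublinear and order-preserving, $q(f(x))\leq\lambda q(x)$, and $\{x\colon q(x)\leq t\}=tE$ for $t>0$. It follows that $J'=\{x\in C\colon q(x)=0\}$ belongs to $\mathcal{J}$ and is a proper subset of $J$. By minimality $J'$ is good. Let $h'\colon C\to J'$ be a corresponding map.

We claim that for each $z\in K_{h'}\cap J$ there exist $e\in E$ and a positive functional $\phi\in X^*$ such that
\begin{equation}\label{eq:local}
\phi\leq q\mbox{ on }C\mbox{\quad and\quad}\|(z-\phi(z)e)^+\|<\epsilon.
\end{equation}
Note that $q(z)>0$, since $K_{h'}\cap J'=\emptyset$. We first select $0<t<q(z)$ and $e\in E$ with $\|(z-te)^+\|<\epsilon$. If $q(z)>1$, take $t=1$ and $e=v$, and use (\ref{eq:v}). If $q(z)\leq 1$, take $e=z/q(z)$ and $t$ sufficiently close to $q(z)$. Now $z'=z/t$ is not in $E$. For $a\in E$ and $b\in C$ we have
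\[
\|z'-a+b\|\geq\|(z'-a)^+\|=\|z'-z'\wedge a\|\geq d(z',E)>0.
\]
So $z'$ has positive distance from the convex set $E-C$, which contains $0$. The Hahn--Banach theorem provides $\phi\in X^*$ with $\phi\leq 1$ on $E-C$ and $\phi(z')>1$. This functional is positive, $\phi\leq q$ on $C$, and $\phi(z)>t$. The claim follows.

For fixed $\phi$ and $e$, the second condition in (\ref{eq:local}) defines an open set of points $z$. By compactness, finitely many pairs $(\phi_1,e_1),\ldots,(\phi_m,e_m)$ suffice for all $z\in K_{h'}\cap J$. Put
\[
\psi=\max\{0,\phi_1,\ldots,\phi_m\},\qquad e=0\vee e_1\vee\cdots\vee e_m,\qquad h(z)=h'(z)+\psi(z)e.
\]
Then $e\in E$, $\psi\leq q$ on $C$, and $h\colon C\to J$ is continuous, order-preserving and homogeneous. Since $h(z)\geq h'(z)$ and $h(z)\geq\phi_j(z)e_j$ for all $j$, property (1) holds for $J$ and $h$.

To verify (2) suppose that $\mu x\leq h(f(x))$, where $x\in C\setminus\{0\}$ and $\mu>0$. As $q$ vanishes on $J'$ and $q(e)\leq 1$, we have
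\[
\mu q(x)\leq\psi(f(x))\leq q(f(x))\leq\lambda q(x).
\]
The first inequality shows that $q(x)$ is finite. If $q(x)>0$, we conclude that $\mu\leq\lambda$. If $q(x)=0$, then $\psi(f(x))=0$. In that case $\mu x\leq h'(f(x))$, and $\mu\leq\lambda$ by property (2) of $h'$. Thus $J$ is good, which is the desired contradiction.
\end{proof}

We can now determine $\lr(f)$.

\begin{theorem}\label{thm:lattice}
If $C$ is the positive cone of a Banach lattice and $f\in\KK(C)$, then
\[
\lr(f)=\nu_C(f)=\pi_C(f).
\]
In particular, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $f$ has a continuous cone spectral radius.
\item $f$ has no $\lambda$-nest with $0<\lambda<r_C(f)$.
\item $f$ has a $\lambda$-persistent vector for each $0<\lambda<r_C(f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:obstruction}, Theorem \ref{thm:main} and Theorem \ref{thm:construct} give, in this order, the inequalities
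\[
\pi_C(f)\leq\nu_C(f)\leq\lr(f)\leq\pi_C(f).
\]
Each of the three statements says that the common value is $r_C(f)$, where for (i) we use Lemma \ref{lem:known}(iv).
\end{proof}

Theorem \ref{thm:construct} also shows that on a Banach lattice it is enough to test continuity with perturbations $g\leq f$.

\section{Two examples}\label{sec:ex}
The first example shows that maps with cone spectrum $[0,1]$ can have any value of $\lr(f)$ in $[0,1]$. Its building block $F$ is taken from \cite[Example 6.1]{LZ}.

\begin{example}\label{ex:1}
Let $C$ be the positive cone of $X=\ell^1\times L^1[0,1]$, with the sum norm. For $0\leq\alpha\leq 1$ define $f_\alpha\in\KK(C)$ by
\[
f_\alpha(x,z)=(F(x),\alpha\|z\|\mathbf{1}),\mbox{\quad where\quad}F(x)_j=\min\{2x_{j+1},2^{-j}\|x\|\}\mbox{ for }j\geq 1.
\]
Clearly $\|f_\alpha\|_C\leq 1$. For $0\leq\rho\leq 1$ the vector $x=(1,\rho/2,(\rho/2)^2,\ldots)$ satisfies $F(x)=\rho x$, because $\rho^j(2-\rho)\leq 1$ for $j\geq 1$. Hence $r_C(f_\alpha)=1$ and $\sigma_C(f_\alpha)=[0,1]$.

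We claim that $\lr(f_\alpha)=\alpha$. Consider the chain of closed convex hereditary sets
\[
A_n=\{(x,0)\in C\colon x_j=0\mbox{ for }j>n\}\mbox{\quad and\quad}B_t=\{(x,z)\in C\colon\|z\|\leq t\},
\]
where $n\geq 0$ and $t>0$. It is a $\lambda$-nest for each $\lambda>\alpha$. To check (N2) at a point $(x,z)$ with $z\neq 0$, use $B_t$ with $\alpha\|z\|/\lambda<t<\|z\|$. At a point of $A_{n+1}\setminus A_n$ use $A_n$. At a point $(x,0)$ where $x$ has infinite support, use $A_n$ with $n$ large.

On the other hand, let $0<\lambda<\alpha$ and $v=(x,z)$ with $z\neq 0$. For $n\geq 1$ the second component of $v_n$ is at least $(\alpha/\lambda)^n\|z\|\mathbf{1}$. So $(0,\mathbf{1})$ is $\lambda$-persistent, and the claim follows from Theorem \ref{thm:lattice}.

In particular $f_1$ has a continuous cone spectral radius, although (\ref{eq:LN}) gives no information. Condition $\mathsf{G}$ does not help either. It fails at $(x,z)$ whenever $z\neq 0$ or $x$ has infinite support, and hence at every eigenvector with a positive eigenvalue.
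\end{example}

The formula for $F$, with the supremum norm, also defines a map in $\KK(\ell^\infty_+)$. It satisfies $F(x+y)\leq F(x)+2\|y\|\mathbf{1}$, and $(2^{-j})_j$ is an eigenvector with eigenvalue $1/2$. The maps obtained by keeping only the first $k$ coordinates of $F(x)$ are nilpotent and converge to $F$. Thus Theorem \ref{thm:classes}(c) is false without order continuity.

The second example shows that the equality $\lr(f)=\nu_C(f)$ does not extend to all closed cones, even for linear maps.

\begin{example}\label{ex:2}
Let $Q\subseteq\R^3$ be the cone generated by
\[
a_1=(1,1,0),\quad a_2=(1,0,1),\quad a_3=(1,-1,0),\quad a_4=(1,0,-1).
\]
The point $w=a_1+a_3=a_2+a_4$ lies in the interior of $Q$. Let $A\colon\R^4\to\R^3$ be the linear map sending the $i$-th unit vector to $a_i$, so $A(\R^4_+)=Q$. Give $\R^4$ the $\ell^1$-norm and let $X=\R^3\times\ell^1(\R^4)$. Consider the injective linear map $\iota\colon X\to X$ given by
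\[
\iota(\xi,c)=\Big(\xi+\sum_{n\geq 1}Ac_n,\ (2^{-n}c_n)_{n\geq 1}\Big),
\]
and the cone $C=\{\iota(\xi,c)\colon\xi\in Q\mbox{ and }c\geq 0\}$. As $\iota$ is injective, $\iota(\xi,c)\leq\iota(\xi',c')$ if and only if $\xi'-\xi\in Q$ and $c\leq c'$.

The first coordinate of the $\R^3$-component of $\iota(\xi,c)\in C$ is $\xi_1+\sum_n\|c_n\|$. We call it the {\em mass}. It is positive on $C\setminus\{0\}$. A point $(\eta,b)\in X$ belongs to $C$ if and only if $b\geq 0$ and $\eta-\sum_{n\leq N}2^nAb_n\in Q$ for all $N$. So $C$ is closed. On $C$ we have $\|b_n\|\leq 2^{-n}\eta_1$, and hence bounded subsets of $C$ are relatively compact.

The bounded linear operator $T(\eta,b)=(\eta-2Ab_1,(2b_{n+1})_{n\geq 1})$ satisfies
\[
T\iota(\xi,(c_1,c_2,\ldots))=\iota(\xi,(c_2,c_3,\ldots)).
\]
Its restriction to $C$ therefore belongs to $\KK(C)$. It fixes $\iota(w,0)$ and does not increase the mass, so $r_C(T)=1$ by Lemma \ref{lem:known}. We show that
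\[
\nu_C(T)=0\mbox{\quad and\quad}\lr(T)=1.
\]

For $N\geq 0$ let $D_N=\{\iota(0,c)\colon c\geq 0\mbox{ and }c_n=0\mbox{ for }n>N\}$. These are closed hereditary cones, $D_0=\{0\}$, and $T(D_{N+1})\subseteq D_N$. The closure of their union is a cone that contains each $\iota(0,c)$ with $c\geq 0$. It also contains $\iota(A\gamma,0)$ for $\gamma\in\R^4_+$, since this point is the limit of $\iota(0,c^N)$, where $c^N$ has the entry $\gamma$ in position $N$ and zeros elsewhere. So the union is dense in $C$. It follows that $(D_N)_N$ is a $\lambda$-nest for every $\lambda>0$: in (N2) use $D_N$ if $x\in D_{N+1}\setminus D_N$, and use $D_N$ with $N$ large if $x$ is outside the union. Hence $\nu_C(T)=0$.

Now let $g_k\in\KK(C)$ with $\|T-g_k\|_C\to 0$. For $\xi\in Q$ write
\[
g_k(\iota(\xi,0))=\iota(p_k(\xi),c^k(\xi))\mbox{\quad and\quad}h_k(\xi)=\sum_nc^k_n(\xi).
\]
The maps $p_k\colon Q\to Q$ and $h_k\colon Q\to\R^4_+$ are order-preserving and vanish at $0$. Moreover, $p_k(\xi)+Ah_k(\xi)\to\xi$ for each $\xi\in Q$. For $1\leq i\leq 4$ this gives
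\[
\big(p_k(\xi+a_i)-p_k(\xi)\big)+A\big(h_k(\xi+a_i)-h_k(\xi)\big)\to a_i,
\]
where the first difference lies in $Q$ and the second in $\R^4_+$. Apply a linear functional that vanishes at $a_i$ and is positive at the other three generators of $Q$. We find that the $j$-th coordinate of $h_k(\xi+a_i)-h_k(\xi)$ tends to $0$ for each $j\neq i$.

Going from $0$ to $w$ via $a_1$ shows that the second and fourth coordinates of $h_k(w)$ tend to $0$. Going via $a_2$ shows the same for the first and third coordinates. Thus $p_k(w)\to w$. As $w$ is an interior point of $Q$, for each $0<\theta<1$ and all large $k$ we have
\[
g_k(\iota(w,0))\geq\iota(p_k(w),0)\geq\theta\,\iota(w,0).
\]
Lemma \ref{lem:known}(ii) now yields $\liminf_kr_C(g_k)\geq 1$, and so $\lr(T)=1$.
\end{example}

In this example continuity is forced by the relation $a_1+a_3=a_2+a_4$ between four distinct extreme rays, which cannot occur in a lattice. We do not have a necessary and sufficient condition that is valid on all closed cones, and we leave the following question open.

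\begin{problem}
For which closed cones $C$ is $\lr(f)=\nu_C(f)$ for all $f\in\KK(C)$? Is this the case for the positive cone of every $C^*$-algebra?
\end{problem}

\end{document}
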